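# A trace criterion for extended $\mathcal O$-operators: integrability, Levi factors, and rigidity of post-Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Guo and Ni proved that an extended $\mathcal O$-operator defines a second Lie bracket, its double. We introduce a trace condition, linear in the operator, under which the Levi factor of the double is determined. For complex $\mathcal O$-operators this condition is equivalent to global integrability. On a semisimple Lie algebra we find all solutions of the nondegenerate equation that satisfy it. We deduce a Levi theorem for post-Lie algebras and prove the conjectures of Burde, Dekimpe and Monadjem on reductive and on perfect Lie algebras, over every field of characteristic zero.

## 1. Introduction

All Lie algebras are finite-dimensional over a field $F$ of characteristic zero. We write $\operatorname{Lev}(\mathfrak g)=\mathfrak g/\operatorname{rad}\mathfrak g$. The symbol $\dotplus$ denotes a direct sum of vector spaces.

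### 1.1 Setting

Let $\mathfrak g$ act on a Lie algebra $\mathfrak k$ by derivations, written $\xi\cdot x=\pi(\xi)x$. Fix $\lambda,\kappa,\mu\in F$. Let $\beta:\mathfrak k\to\mathfrak g$ be a linear map such that
$$\beta(x)\cdot y=-\beta(y)\cdot x,\qquad \mu\,\beta([x,y])\cdot z=\mu\,[\beta(x)\cdot y,z],$$
and such that $\kappa\beta$ and $\mu\beta$ are $\mathfrak g$-equivariant. Equivariance of $\mu\beta$ is the extra hypothesis used in the appendix of [BGN]. It is automatic unless $\kappa=0\neq\mu$.

For a linear map $r:\mathfrak k\to\mathfrak g$ put
$$[x,y]_r=r(x)\cdot y-r(y)\cdot x+\lambda[x,y],\qquad \Omega(x,y)=\kappa[\beta x,\beta y]+\mu\beta[x,y].$$
Then $r$ is an *extended $\mathcal O$-operator* if
$$[rx,ry]-r[x,y]_r=\Omega(x,y).\tag{1}$$
If $\Omega=0$, it is an *$\mathcal O$-operator of weight $\lambda$*. If moreover $\mathfrak k=\mathfrak g$ and $\pi=\operatorname{ad}$, it is a *Rota–Baxter operator*.

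Let $F=\mathbb R$ or $\mathbb C$, let $G,K$ be the simply connected groups of $\mathfrak g,\mathfrak k$, and let $\Phi:G\to\operatorname{Aut}K$ integrate $\pi$. An $\mathcal O$-operator of weight $1$ is *integrable* if it is the differential of an analytic map $\mathcal R:K\to G$ satisfying
$$\mathcal R(p)\mathcal R(q)=\mathcal R\big(p\,\Phi_{\mathcal R(p)}(q)\big).\tag{2}$$
Weight $0$ is included by taking $\mathfrak k$ abelian.

A *post-Lie algebra* is a Lie algebra $\mathfrak n$ with a product $\triangleright$ such that $x\triangleright y-y\triangleright x+[x,y]$ defines a Lie algebra $\mathfrak g$, and $\triangleright$ is an action of $\mathfrak g$ on $\mathfrak n$ by derivations. One calls this a post-Lie structure on $(\mathfrak g,\mathfrak n)$. Over $\mathbb R$ or $\mathbb C$ it gives an affine action of the simply connected group $G$ on the simply connected group $N$. The structure is *complete* if this action is simply transitive.

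### 1.2 Previously known results

**The double.** The basic theorem of Bai, Guo and Ni [BGN, Theorem 2.13] says that (1) makes $\mathfrak k_r=(\mathfrak k,[\,,]_r)$ a Lie algebra. They also show that every post-Lie product on a semisimple $\mathfrak n$ is $x\triangleright y=[Rx,y]$ for a Rota–Baxter operator $R$ of weight $1$ [BGN, Theorem 5.10]. Neither theorem says which Lie algebras arise.

**Rigidity.** The strongest results I know are due to Burde, Dekimpe and Monadjem and hold over $\mathbb C$.

- If $\mathfrak g$ is semisimple, then $\mathfrak n\cong\mathfrak g$ [BDM1, Theorem 3.3]. This extends [BG], and the inner case was reproved in [GLSW].
- If $\mathfrak d=\mathfrak a\dotplus\mathfrak b$ with $\mathfrak a,\mathfrak b$ semisimple subalgebras, then $\mathfrak d\cong\mathfrak a\oplus\mathfrak b$ [BDM1, Theorem 2.6].

It was known earlier that $\mathfrak g$ cannot be solvable and unimodular when $\mathfrak n$ is semisimple [BD]. The open cases of the existence problem in [BDM1, BDM2] are covered by two conjectures.

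- **Conjecture I** [BDM1, Conjecture 3.5]. If $\mathfrak g$ is reductive and $\mathfrak n$ is semisimple, then $\mathfrak g\cong\mathfrak n$.
- **Conjecture II** [BDM2, §1]. If $\mathfrak g$ is perfect and not semisimple, then $\mathfrak n$ is not nilpotent, simple or semisimple.

Special cases of Conjecture II are proved in [BDM2], among them $\mathfrak n=\mathfrak{sl}_3$, $\mathfrak n=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and $\mathfrak n$ two-step nilpotent.

**Integrability.** Integrability is characterized in [JSZ] by global conditions on groups. For algebraic groups it is characterized in [BGW] by stability of the coordinate ring inside $U(\mathfrak g)^*$. Rota–Baxter operators on compact simple Lie algebras are classified in [Sk].

For abelian $\mathfrak n$, completeness means that all right multiplications are traceless [H, Se]. Nilpotent $\mathfrak n$ is treated in [DO] and in the recent preprint [N]. I have not had access to the full text of [N], and I claim no priority in the special case of nilpotent $\mathfrak n$.

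### 1.3 New results

Put
$$t_r(x)=\operatorname{tr}\big(y\mapsto r(y)\cdot x\big).$$
Call $r$ **balanced** if $t_r(\xi\cdot x)=0$ for all $\xi\in\mathfrak g$ and $x\in\mathfrak k$.

**Theorem A.** Let $r$ be an extended $\mathcal O$-operator.

1. If $\mathfrak k_r$ is perfect, then $r$ is balanced. The same holds if $\mathfrak k_r$ is unimodular and $\operatorname{tr}\pi(rx)=0$ for all $x$.
2. The bracket
$$[(\xi,x),(\eta,y)]=\big([\xi,\eta]-\Omega(x,y),\ \xi\cdot y-\eta\cdot x+\lambda[x,y]\big),\tag{3}$$
which does not involve $r$, makes $\mathfrak d=\mathfrak g\times\mathfrak k$ a Lie algebra. If $r$ is balanced, then
$$\operatorname{Lev}(\mathfrak d)\cong\operatorname{Lev}(\mathfrak g)\oplus\operatorname{Lev}(\mathfrak k_r).$$
So the doubles of all balanced solutions of (1) have the same Levi factor. When $\Omega=0$, this factor is $\operatorname{Lev}(\mathfrak k)$ for $\lambda\ne0$ and is $0$ for $\lambda=0$.
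3. Let $\Omega=0$ and $\lambda=1$. Suppose $F=\mathbb C$, or $F=\mathbb R$ and $\operatorname{Lev}(\mathfrak k)$ is compact (for example, $\mathfrak k$ is solvable). Then $r$ is integrable if and only if it is balanced.

Now let $\mathfrak g=\mathfrak k=\mathfrak n$ be semisimple and $\pi=\operatorname{ad}$. Let $\Gamma$ be the centroid of $\mathfrak n$, that is, the algebra of linear maps $c$ with $c[x,y]=[cx,y]$. Equation (1) becomes
$$[Rx,Ry]-R\big([Rx,y]+[x,Ry]+\lambda[x,y]\big)=c[x,y],\qquad c=\kappa\beta^2+\mu\beta\in\Gamma.\tag{4}$$
Put $\Delta=\lambda^2/4-c$. It is invertible for Rota–Baxter operators of nonzero weight and for the modified Yang–Baxter equations $\lambda=0$, $c=\pm1$.

**Theorem B.** Let $\mathfrak n$ be semisimple and $\Delta$ invertible. For a solution $R$ of (4), the following are equivalent:

1. $R$ is balanced;
2. $\mathfrak n_R$ is unimodular;
3. $\mathfrak n_R\cong\mathfrak n$;
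4. there are $J\in\Gamma$ with $J^2=\Delta$ and a nilpotent Lie algebra endomorphism $\varphi$ of $\mathfrak n$ such that
$$R=(1+\varphi)(1-\varphi)^{-1}J-\tfrac{\lambda}{2}.\tag{5}$$

The pair $(\varphi,J)$ is unique, and every such pair gives a solution. On a compact real semisimple Lie algebra, (5) gives all Rota–Baxter operators of nonzero weight.

For a post-Lie algebra put $t(x)=\operatorname{tr}(y\mapsto y\triangleright x)$, and consider the condition
$$t(x\triangleright y)=0\quad\text{for all }x,y.\tag{6}$$

**Theorem C.** Let $\triangleright$ be a post-Lie structure on $(\mathfrak g,\mathfrak n)$.

1. Suppose $F=\mathbb C$, or $F=\mathbb R$ and $\operatorname{Lev}(\mathfrak n)$ is compact. Then the structure is complete if and only if (6) holds.
2. Suppose (6) holds, as it does whenever $\mathfrak g$ is perfect. Then there is a subspace $\mathfrak s$ with $\mathfrak s\triangleright\mathfrak s\subseteq\mathfrak s$ that is a Levi subalgebra of both $\mathfrak g$ and $\mathfrak n$. Moreover $\operatorname{Lev}(\mathfrak g)\cong\operatorname{Lev}(\mathfrak n)$.
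3. If $\mathfrak n$ is semisimple and $\mathfrak g$ is unimodular, then $\mathfrak g\cong\mathfrak n$. In this case $x\triangleright y=[Rx,y]$ with $R$ as in (5), where $\lambda=1$ and $J^2=\frac14$.

**Corollary.** Conjectures I and II hold over every field of characteristic zero.

*Proof.* Reductive and perfect Lie algebras are unimodular, so C(3) covers all cases with $\mathfrak n$ semisimple. A nonzero perfect $\mathfrak g$ has $\operatorname{Lev}(\mathfrak g)\ne0$, so by C(2) $\mathfrak n$ is not solvable. ∎

Theorem C(2) also contains [BDM1, Theorem 3.3], with the isomorphism now defined over $F$.

All three theorems come from a result on factorizations. Let $\mathfrak d=\mathfrak a\dotplus\mathfrak b$ with $\mathfrak a,\mathfrak b$ subalgebras. Let $P$ be the projection onto $\mathfrak b$ along $\mathfrak a$, and put
$$\tau(z)=\operatorname{tr}\big(P\circ\operatorname{ad}z|_{\mathfrak b}\big).$$
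Call the factorization *balanced* if $\tau([\mathfrak d,\mathfrak d])=0$.

On $\mathfrak a$, the form $\tau$ is the trace of the action on $\mathfrak d/\mathfrak a$. On $\mathfrak b$, it is $\operatorname{tr}\operatorname{ad}_{\mathfrak b}$. Hence always
$$\tau([\mathfrak a,\mathfrak a])=\tau([\mathfrak b,\mathfrak b])=0.\tag{7}$$
Also $\tau=0$ if $\mathfrak a,\mathfrak b$ are perfect, or if $\mathfrak d,\mathfrak a,\mathfrak b$ are unimodular.

Over $\mathbb R$ or $\mathbb C$, let $D,A,B$ be the simply connected groups, and let $\operatorname{Rad}$ be the radical of $D$. We omit the homomorphisms $A\to D$ and $B\to D$ from the notation. Call the factorization *global* if multiplication $A\times B\to D$ is a diffeomorphism.

**Theorem D.**

1. A complex factorization is global if and only if it is balanced.
2. A balanced real factorization is global. In general, a real factorization is global if and only if $\tau([\mathfrak d,\operatorname{rad}\mathfrak d])=0$ and $D=\operatorname{Rad}\cdot AB$. In that case $\tau([\mathfrak d,\mathfrak i])=0$ for every ideal $\mathfrak i$ with $\operatorname{Lev}(\mathfrak i)$ compact.
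3. For a balanced factorization over any $F$, there are Levi subalgebras $\mathfrak l,\mathfrak l_a,\mathfrak l_b$ of $\mathfrak d,\mathfrak a,\mathfrak b$ with $\mathfrak l=\mathfrak l_a\dotplus\mathfrak l_b$. Moreover $\mathfrak l\cong\mathfrak l_a\oplus\mathfrak l_b$ as Lie algebras.

Part (3) extends [BDM1, Theorem 2.6], in particular from semisimple to perfect factors.

### 1.4 Tools and credits

We use the following standard facts.

- **(F1)** [Bo, §§5–6] The ideal $\mathfrak m=[\mathfrak d,\operatorname{rad}\mathfrak d]$ consists of ad-nilpotent elements. Every semisimple subalgebra lies in a Levi subalgebra. Any two Levi subalgebras are conjugate by some $\exp\operatorname{ad}z$ with $z\in\mathfrak m$. If $\mathfrak l$ is a Levi subalgebra, then $[\mathfrak d,\mathfrak d]=\mathfrak l+\mathfrak m$, and $\mathfrak l\cap\mathfrak i$ is a Levi subalgebra of each ideal $\mathfrak i$.
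- **(F2)** A linear algebraic $F$-group is the semidirect product, over $F$, of its unipotent radical and a linearly reductive subgroup [M]. A torsor under a unipotent $F$-group has an $F$-point [Sr, III.2.1].
- **(F3)** A simply connected Lie group is the semidirect product of its contractible radical and a simply connected Levi subgroup.
- **(F4)** [O] A simply connected complex semisimple group is homotopy equivalent to its compact form. With complex coefficients, $H^1=H^2=0$. The space $H^3$ has a basis given by the invariant forms $\operatorname{Kil}_j([x,y],z)$, where $\operatorname{Kil}_j$ runs over the Killing forms of the simple ideals.

Several ideas are adapted from earlier work. The determinant in §2 comes from the theory of affine structures [H, GH]. For Rota–Baxter operators, the necessity of its nonvanishing is noted in [BGW]. Lemma 3 adapts an argument of Auslander [A]. The use of topology and Dynkin indices for factorizations goes back to Onishchik [O]. The acyclic graph in Lemma 4 is analogous to the trees that Tsang [T] uses for finite groups.

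## 2. Global factorizations

For $\gamma\in\operatorname{Aut}\mathfrak d$ put $\delta(\gamma)=\det(P\gamma|_{\mathfrak b})$. This is the determinant of the map $\mathfrak b\to\mathfrak d/\mathfrak a\cong\mathfrak b$ induced by $\gamma$.

Suppose the automorphism $\alpha$ preserves $\mathfrak a$ and the automorphism $\alpha'$ preserves $\mathfrak b$. Then $\delta(\alpha)=\det(\alpha|_{\mathfrak d/\mathfrak a})$ and $\delta(\alpha')=\det(\alpha'|_{\mathfrak b})$ are nonzero, and
$$\delta(\alpha\gamma\alpha')=\delta(\alpha)\,\delta(\gamma)\,\delta(\alpha').\tag{8}$$
Over $\mathbb R$ or $\mathbb C$, write $\delta(g)=\delta(\operatorname{Ad}_g)$ for $g\in D$. This function is analytic, $\delta(e)=1$, and its differential at $e$ is $\tau$.

**Lemma 1.** The following are equivalent: the factorization is global; $D=AB$; the function $\delta$ has no zero on $D$.

*Proof.* The first condition implies the second, and the second implies the third by (8).

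Assume $\delta$ has no zero. Let $A\times B$ act on $D$ by $g\mapsto agb^{-1}$. After right translation, the differential of the orbit map through $g$ is $(x,y)\mapsto x-\operatorname{Ad}_gy$. It is bijective because $\delta(g)\neq0$. So all orbits are open, and the connected space $D$ is a single orbit. Its stabilizers are discrete, so $A\times B\to D$ is a covering. Since $D$ is simply connected, it is a diffeomorphism. ∎

**Lemma 2.** Let $\mathfrak i$ be an ideal with $\tau([\mathfrak d,\mathfrak i])=0$. Then
$$\delta(\exp(z)g)=e^{\tau(z)}\delta(g)\qquad(z\in\mathfrak i,\ g\in D).$$

*Proof.* The form $\tau|_{\mathfrak i}$ is $\operatorname{Ad}D$-invariant. For $g=ab\in AB$, formula (8) gives
$$\delta(\exp(sz)g)=\delta(g)\,\delta\big(\exp(s\operatorname{Ad}_a^{-1}z)\big).$$
Therefore
$$\frac{d}{ds}\Big|_{s=0}\delta(\exp(sz)g)=\tau(z)\,\delta(g).$$
The set $AB$ contains a neighbourhood of $e$, so by analyticity this identity holds for all $g\in D$. Now integrate along $s\mapsto\exp(sz)g$. ∎

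**Lemma 3.** Let $F$ be a subfield of $\mathbb K\in\{\mathbb R,\mathbb C\}$, and suppose the factorization becomes global over $\mathbb K$. Let $z\in\mathfrak m=[\mathfrak d,\operatorname{rad}\mathfrak d]$. Then $\exp\operatorname{ad}z=\alpha\alpha'^{-1}$, where $\alpha,\alpha'$ are unipotent automorphisms of $\mathfrak d$ over $F$ that preserve $\mathfrak a$ and $\mathfrak b$ respectively.

*Proof.* By (F1), $M=\exp\operatorname{ad}\mathfrak m$ is a unipotent normal $F$-subgroup of $\operatorname{Aut}\mathfrak d$. Consider the algebraic $F$-group
$$H=\{(\alpha,\alpha')\in(\operatorname{Aut}\mathfrak d)^2:\ \alpha\mathfrak a=\mathfrak a,\ \alpha'\mathfrak b=\mathfrak b,\ \alpha\alpha'^{-1}\in M\}.$$
It acts on $M$ by
$$u\mapsto\alpha u\alpha'^{-1}=(\alpha\alpha'^{-1})(\alpha'u\alpha'^{-1}),$$
which is an automorphism followed by a translation. Every element of $M(\mathbb K)$ lies in $\operatorname{Ad}D=\operatorname{Ad}A\cdot\operatorname{Ad}B$. Hence $H(\mathbb K)$ is transitive on $M(\mathbb K)$.

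Write $H=U\rtimes L$ as in (F2). We claim that $L$ fixes a point of $M(F)$. Let $M=M_1\supseteq M_2\supseteq\cdots$ be the lower central series. Suppose $L$ preserves a coset $u_iM_i$ with $u_i\in M(F)$, as it does for $i=1$. Then $L$ acts by affine maps on the affine space $u_iM_i/M_{i+1}$. By complete reducibility it fixes an $F$-point $u_{i+1}M_{i+1}$. Induction proves the claim.

It follows that $U(\mathbb K)$ is already transitive on $M(\mathbb K)$. The elements of $U$ carrying $1$ to $\exp\operatorname{ad}z$ therefore form a nonempty $F$-variety. It is a torsor under the stabilizer of $1$ in $U$, which is unipotent. By (F2) it has an $F$-point $(\alpha,\alpha')$. ∎

**Proof of Theorem D(1).** If the factorization is balanced, Lemma 2 with $\mathfrak i=\mathfrak d$ shows that $\delta$ has no zero. By Lemma 1 the factorization is global. This argument also works over $\mathbb R$.

Conversely, let a complex factorization be global. If $\operatorname{ad}z$ is nilpotent, then $s\mapsto\delta(\exp sz)$ is a polynomial without complex zeros. It is therefore constant, so $\tau(z)=0$. A complex semisimple Lie algebra is spanned by its nilpotent elements, and these act nilpotently in every representation. Hence $[\mathfrak d,\mathfrak d]=\mathfrak l+\mathfrak m$ is spanned by ad-nilpotent elements, and $\tau$ vanishes on it. ∎

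**Proof of Theorem D(2).** The first assertion was proved above.

Suppose $\tau(\mathfrak m)=0$ and $D=\operatorname{Rad}\cdot AB$. By (8) and Lemma 2 with $\mathfrak i=\operatorname{rad}\mathfrak d$, the function $\delta$ has no zero. So the factorization is global.

Conversely, suppose it is global. Then $D=AB$. By Lemma 3 and (8), $\delta(\exp z)=1$ for all $z\in\mathfrak m$. Thus $\tau(\mathfrak m)=0$.

For the last assertion, keep assuming that the factorization is global. Since $\tau(\mathfrak m)=0$, there is a character $\chi:D\to\mathbb R_{>0}$ whose differential equals $\tau$ on $\operatorname{rad}\mathfrak d$ and vanishes on a Levi subalgebra. By Lemma 2, the positive function $\delta_0=\delta/\chi$ descends to $D/\operatorname{Rad}$. It satisfies $\delta_0(agb)=\delta_0(a)\delta_0(g)\delta_0(b)$.

Let $\mathfrak i$ be an ideal with $\operatorname{Lev}(\mathfrak i)$ compact. Its image in $\operatorname{Lev}(\mathfrak d)$ is the Lie algebra of a compact connected normal subgroup $C$ of $D/\operatorname{Rad}$. Let $\delta_0|_C$ attain its maximum at $h_0$, and write $h_0=ab$ modulo $\operatorname{Rad}$. For $h\in C$,
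$$\delta_0(h_0)\ \ge\ \delta_0(hh_0)=\delta_0(h_0)\,\delta_0(a^{-1}ha).$$
Hence $\delta_0\le1$ on $C$, and $e$ is also a maximum point. So the differential $\tau-d\chi$ of $\delta_0$ vanishes on $\mathfrak i$. Since $d\chi$ vanishes on commutators, $\tau([\mathfrak d,\mathfrak i])=0$. ∎

## 3. Levi factors

Let $\mathfrak d=\mathfrak a\dotplus\mathfrak b$ be balanced. Choose Levi subalgebras $\mathfrak s_a\subseteq\mathfrak a$ and $\mathfrak s_b\subseteq\mathfrak b$. Let $\mathfrak e=\mathfrak s_a\oplus\mathfrak s_b$ be their external direct sum, and let $\mathfrak s=\operatorname{Lev}(\mathfrak d)$.

Let $f:\mathfrak e\to\mathfrak s$ be the linear map that restricts to the natural homomorphisms on $\mathfrak s_a$ and $\mathfrak s_b$. For simple ideals $\mathfrak e_i\subseteq\mathfrak e$ and $\mathfrak s_j\subseteq\mathfrak s$, the component $f_{ji}:\mathfrak e_i\to\mathfrak s_j$ is a homomorphism. It is therefore zero or injective.

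**Lemma 4.** Let $F$ be algebraically closed. There is a unique bijection between the simple ideals of $\mathfrak e$ and those of $\mathfrak s$ such that the components of $f$ between matched ideals are all nonzero. Number the ideals so that $\mathfrak e_j$ is matched with $\mathfrak s_j$. Then:

1. each $f_{jj}$ is an isomorphism;
2. the directed graph with an arrow $\mathfrak e_i\to\mathfrak e_j$ whenever $i\ne j$ and $f_{ji}\neq0$ has no directed cycle.

*Proof.* The data are defined over the algebraic closure of a finitely generated field, and this closure embeds in $\mathbb C$. So we may assume $F=\mathbb C$.

Let $S_a\subseteq A$ and $S_b\subseteq B$ be the Levi subgroups. By Theorem D(1) and (F3), the composite
$$S_a\times S_b\longrightarrow A\times B\longrightarrow D\longrightarrow D/\operatorname{Rad}\tag{9}$$
is a homotopy equivalence. By (F4), the complex dimension of a simply connected complex semisimple group is the top degree of its cohomology. Hence
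$$\dim\mathfrak e=\dim\mathfrak s.\tag{10}$$

Define scalars $m_{ji}$ by $f_{ji}^*\operatorname{Kil}_{\mathfrak s_j}=m_{ji}\operatorname{Kil}_{\mathfrak e_i}$. Then $m_{ji}=0$ if $f_{ji}=0$, and $m_{ji}=1$ if $f_{ji}$ is an isomorphism. The map (9) is a homomorphism on each simple factor. By (F4) and the Künneth formula, $(m_{ji})$ is the matrix of the map induced by (9) on $H^3$. It is therefore square and invertible.

A nonzero term of its determinant gives a numbering in which every $f_{jj}$ is nonzero, hence injective. By (10), every $f_{jj}$ is an isomorphism.

Suppose the graph has a directed cycle with distinct vertices. Dimension does not decrease along arrows. So $f_{ji}$ is an isomorphism for each arrow $\mathfrak e_i\to\mathfrak e_j$ of the cycle.

Fix such an arrow. Both $\mathfrak e_i$ and $\mathfrak e_j$ map onto $\mathfrak s_j$. Distinct simple ideals of $\mathfrak s_a$ have commuting images in $\mathfrak s_j$, and the same holds for $\mathfrak s_b$. Since $\mathfrak s_j$ has trivial centre, two things follow:

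- one of $\mathfrak e_i,\mathfrak e_j$ lies in $\mathfrak s_a$ and the other lies in $\mathfrak s_b$;
- every other simple ideal of $\mathfrak e$ maps to zero in $\mathfrak s_j$.

By the first point, the cycle has even length. By the second, row $j$ of the matrix has entry $1$ in columns $i$ and $j$, and $0$ elsewhere. The alternating sum of the rows along the cycle is then zero. This contradicts invertibility, so the graph has no directed cycle.

A second bijection would be a nontrivial permutation $\sigma$ with $f_{\sigma(i),i}\ne0$ for all $i$. Any nontrivial cycle of $\sigma$ would be a directed cycle of the graph. So the bijection is unique. ∎

**Proof of Theorem D(3).** The data are defined over a finitely generated field, and the conclusion is preserved by extension of scalars. So we may assume $F\subseteq\mathbb C$.

Over $\bar F$, Lemma 4 gives a Lie algebra isomorphism
$$\theta=\bigoplus_j f_{jj}:\ \mathfrak e\otimes\bar F\to\mathfrak s\otimes\bar F.$$
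The Galois group permutes the simple ideals and commutes with $f$. By uniqueness it preserves the matching, so it commutes with $\theta$. Thus $\theta$ is defined over $F$, and
$$\mathfrak s_a\oplus\mathfrak s_b\cong\operatorname{Lev}(\mathfrak d).$$

By (F1), choose Levi subalgebras $\mathfrak l_1\supseteq\mathfrak s_a$ and $\mathfrak l_2\supseteq\mathfrak s_b$ of $\mathfrak d$, and $z\in\mathfrak m$ with $\mathfrak l_1=(\exp\operatorname{ad}z)\mathfrak l_2$. By Theorem D(1) and Lemma 3, write $\exp\operatorname{ad}z=\alpha\alpha'^{-1}$. Put
$$\mathfrak l=\alpha^{-1}\mathfrak l_1=\alpha'^{-1}\mathfrak l_2,\qquad \mathfrak l_a=\alpha^{-1}\mathfrak s_a,\qquad \mathfrak l_b=\alpha'^{-1}\mathfrak s_b.$$
These are Levi subalgebras of $\mathfrak d,\mathfrak a,\mathfrak b$, and $\mathfrak l_a\dotplus\mathfrak l_b\subseteq\mathfrak l$. The two sides have the same dimension, so they are equal. ∎

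## 4. Proof of Theorem A

**The Lie algebra $\mathfrak d$.** Give $\mathfrak d=\mathfrak g\times\mathfrak k$ the skew-symmetric bracket (3). Put
$$\mathfrak a=\mathfrak g\times0,\qquad \mathfrak b=\{(rx,x):x\in\mathfrak k\},$$
so that $\mathfrak d=\mathfrak a\dotplus\mathfrak b$.

Every term of (3) is $\mathfrak g$-equivariant, so $\operatorname{ad}(\xi,0)$ is a derivation of the bracket. Thus the Jacobi identity holds whenever one argument lies in $\mathfrak a$. By (1),
$$[(rx,x),(ry,y)]=(r[x,y]_r,[x,y]_r).$$
So $\mathfrak b$ is closed under the bracket and isomorphic to $\mathfrak k_r$, which is a Lie algebra by [BGN, Theorem 2.13]. (The proof there is a formal computation valid over $F$.) By trilinearity, the Jacobi identity holds on all of $\mathfrak d$.

**The trace form.** Here $P(\xi,x)=(rx,x)$. So $\tau(\xi,x)$ is the trace of $y\mapsto\xi\cdot y-r(y)\cdot x+\lambda[x,y]$, that is,
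$$\tau(\xi,x)=\operatorname{tr}\pi(\xi)-t_r(x)+\lambda\operatorname{tr}\operatorname{ad}_{\mathfrak k}x.$$
Taking $\xi=rx$ gives
$$\operatorname{tr}\operatorname{ad}_{\mathfrak k_r}x=\operatorname{tr}\pi(rx)-t_r(x)+\lambda\operatorname{tr}\operatorname{ad}_{\mathfrak k}x.\tag{11}$$
Since $\operatorname{ad}_{\mathfrak k}(\xi\cdot x)=[\pi(\xi),\operatorname{ad}_{\mathfrak k}x]$, we also have
$$\operatorname{tr}\operatorname{ad}_{\mathfrak k}(\xi\cdot x)=0.\tag{12}$$
Therefore
$$\tau\big([(\xi,0),(\eta,x)]\big)=-t_r(\xi\cdot x).$$
Now $[\mathfrak d,\mathfrak d]=[\mathfrak a,\mathfrak d]+[\mathfrak b,\mathfrak b]$. By (7), *the factorization is balanced if and only if $r$ is balanced.*

**Part (1).** Suppose $\mathfrak k_r$ is unimodular and $\operatorname{tr}\pi(rx)=0$ for all $x$. Then (11) gives $t_r=\lambda\operatorname{tr}\operatorname{ad}_{\mathfrak k}$, and $r$ is balanced by (12).

Now suppose $\mathfrak k_r$ is perfect, hence unimodular. We have $\mu\,\pi(\beta[x,y])=\mu\operatorname{ad}_{\mathfrak k}(\beta(x)\cdot y)$, so $\operatorname{tr}\pi(\Omega(x,y))=0$ by (12). By (1), the form $x\mapsto\operatorname{tr}\pi(rx)$ vanishes on $[\mathfrak k_r,\mathfrak k_r]=\mathfrak k_r$. So the previous case applies.

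**Part (2).** The isomorphism is Theorem D(3). The summand $\operatorname{Lev}(\mathfrak g)$ can be cancelled, because the decomposition into simple ideals is unique.

If $\Omega=0$, then $0\times\mathfrak k$ is an ideal with bracket $\lambda[\,,]$ and quotient $\mathfrak g$. By (F1), $\operatorname{Lev}(\mathfrak d)\cong\operatorname{Lev}(\mathfrak g)\oplus\operatorname{Lev}(\mathfrak k,\lambda[\,,])$. This gives the last assertion.

**Part (3).** Here $D=K\rtimes G$ and $A=G$. We first show that $r$ is integrable if and only if the factorization is global (compare [JSZ]).

Equation (2) says that the graph of $\mathcal R$ is closed under multiplication. It forces $\mathcal R(e)=e$. Taking $q=\Phi_{\mathcal R(p)}^{-1}(p^{-1})$ shows that the graph is closed under inverses. So if $r$ is integrable, the graph is a closed connected subgroup with Lie algebra $\mathfrak b$. Then $D=BA$, hence $D=AB$, and Lemma 1 applies.

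Conversely, if the factorization is global, then $B\to D/A=K$ is an analytic diffeomorphism. So $B$ is the graph of an analytic map $\mathcal R$. This map satisfies (2) and has differential $r$.

Over $\mathbb C$, Theorem D(1) now finishes the proof. Over $\mathbb R$, balanced implies global by Theorem D(2). If the factorization is global and $\operatorname{Lev}(\mathfrak k)$ is compact, the same theorem gives $\tau([\mathfrak d,\mathfrak k])=0$. Since $[\mathfrak d,\mathfrak d]=[\mathfrak a,\mathfrak a]+[\mathfrak d,\mathfrak k]$, the factorization is balanced by (7). ∎

## 5. Proof of Theorem B

By (11), $t_R=-\operatorname{tr}\operatorname{ad}_{\mathfrak n_R}$. Since $\mathfrak n=[\mathfrak n,\mathfrak n]$, conditions 1 and 2 are equivalent. Clearly 3 implies 2.

Put $T=R+\lambda/2$. Then $[x,y]_R=[Tx,y]+[x,Ty]$, and equation (4) becomes
$$[Tx,Ty]+\Delta[x,y]=T[x,y]_R.\tag{13}$$
For $J\in\Gamma$ with $J^2=\Delta$, put $f_\pm=T\pm J$. For any linear map $R$,
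$$[f_\pm x,f_\pm y]=[Tx,Ty]+\Delta[x,y]\pm J[x,y]_R.\tag{14}$$

**Every pair gives a solution, and 4 implies 3.** Define $R$ by (5). Then $f_+=2(1-\varphi)^{-1}J$ is bijective and $f_-=\varphi f_+$. Given $x,y$, put $w=f_+^{-1}[f_+x,f_+y]$. Since $\varphi$ is a homomorphism,
$$[f_\pm x,f_\pm y]=f_\pm w=Tw\pm Jw.$$
Comparing with (14) gives $w=[x,y]_R$, and then (13). Thus $R$ solves (4), and $f_+:\mathfrak n_R\to\mathfrak n$ is an isomorphism.

**Uniqueness of the pair.** Suppose (5) holds. Let $p_j$ be the projection onto the simple ideal $\mathfrak n_j$. The spaces $I_k=\ker\varphi^k$ are ideals, so they are sums of simple ideals and are $J$-stable. Since
$$T-J=2\varphi(1-\varphi)^{-1}J,$$
we have $(T-J)I_k\subseteq I_{k-1}$.

Choose $k$ minimal with $\mathfrak n_j\subseteq I_k$. Then $p_jI_{k-1}=0$, so $J|_{\mathfrak n_j}=p_jT|_{\mathfrak n_j}$. Thus $T$ determines $J$, and then also $\varphi=(T-J)(T+J)^{-1}$.

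**2 implies 4.** By uniqueness, a pair $(\varphi,J)$ found over $\bar F$ is Galois invariant. So we may assume that $F$ is algebraically closed. Then $\Gamma$ consists of the maps that are scalar on each $\mathfrak n_j$, and we can choose $J\in\Gamma$ with $J^2=\Delta$.

By (13) and (14), the maps $f_\pm:\mathfrak n_R\to\mathfrak n$ are homomorphisms. Let $\mathfrak d=\mathfrak n^+\oplus\mathfrak n^-$ be the direct sum of two copies of $\mathfrak n$, and put
$$\mathfrak a=\{(x,x):x\in\mathfrak n\},\qquad \mathfrak b=\{(f_+x,f_-x):x\in\mathfrak n\}.$$
Since $f_+-f_-=2J$ is bijective, $\mathfrak d=\mathfrak a\dotplus\mathfrak b$ and $\mathfrak b\cong\mathfrak n_R$. All three algebras are unimodular, so the factorization is balanced. By Theorem D(3) and a dimension count, $\mathfrak b$ is semisimple.

Apply Lemma 4 with $\mathfrak e=\mathfrak a\oplus\mathfrak b$ and $\mathfrak s=\mathfrak d$. The diagonal copy $\mathfrak a_j$ of $\mathfrak n_j$ must be matched with $\mathfrak n_j^+$ or $\mathfrak n_j^-$. Changing the sign of $J$ on $\mathfrak n_j$ interchanges $p_jf_+$ and $p_jf_-$. This amounts to applying the automorphism of $\mathfrak d$ that interchanges $\mathfrak n_j^+$ and $\mathfrak n_j^-$. So we may choose $J$ such that every $\mathfrak a_j$ is matched with $\mathfrak n_j^-$.

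The simple ideals of $\mathfrak b$ can then be numbered so that $\mathfrak b_j$ is matched with $\mathfrak n_j^+$, and maps isomorphically onto it. For $i\neq j$, the ideal $\mathfrak b_i$ commutes with $\mathfrak b_j$, so it maps to zero in $\mathfrak n_j^+$. Hence $f_+$ is an isomorphism.

Put $\varphi=f_-f_+^{-1}$. This is a Lie algebra endomorphism of $\mathfrak n$, and $\mathfrak b_i=\{(y,\varphi y):y\in\mathfrak n_i\}$. Whenever $p_j\varphi|_{\mathfrak n_i}\ne0$, the graph of Lemma 4 contains the path
$$\mathfrak b_i\to\mathfrak a_j\to\mathfrak b_j.$$
If $\varphi$ were not nilpotent, this finite graph would contain arbitrarily long directed walks, and hence a directed cycle. So $\varphi$ is nilpotent.

Finally, $(1-\varphi)f_+=2J$, so
$$T=f_+-J=(1+\varphi)(1-\varphi)^{-1}J.$$

**The compact case.** Let $\mathfrak n$ be compact and let $R$ be a Rota–Baxter operator of weight $\lambda\neq0$. With $J=\lambda/2$, the map $(f_+,f_-)$ embeds $\mathfrak n_R$ in the compact algebra $\mathfrak n\oplus\mathfrak n$. So $\mathfrak n_R$ has an invariant inner product and is unimodular. ∎

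## 6. Proof of Theorem C

The identity map $r:\mathfrak n\to\mathfrak g$ is an $\mathcal O$-operator of weight $1$ for the action $\triangleright$. Its double is $\mathfrak g$, and $t_r=t$. So $r$ is balanced exactly when (6) holds. In the notation of §4,
$$\mathfrak d=\mathfrak g\ltimes\mathfrak n,\qquad \mathfrak a=\{(x,0)\},\qquad \mathfrak b=\{(x,x)\}.$$

**Part (1).** The affine action of $G$ on $N$ is the action of $B\cong G$ on $D/A=N$. By Lemma 1, it is simply transitive if and only if the factorization is global. By the proof of Theorem A(3), this is equivalent to (6).

**Part (2).** If $\mathfrak g$ is perfect, (6) holds by Theorem A(1). Under (6), Theorem A(2) gives $\operatorname{Lev}(\mathfrak g)\cong\operatorname{Lev}(\mathfrak n)$.

By Theorem D(3), there are Levi subalgebras $\mathfrak s_1,\mathfrak s_2$ of $\mathfrak g$ such that
$$\mathfrak l=\{(x,0):x\in\mathfrak s_1\}\dotplus\{(x,x):x\in\mathfrak s_2\}$$
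is a Levi subalgebra of $\mathfrak d$. Its image $\mathfrak s_1+\mathfrak s_2$ under the homomorphism $\mathfrak d\to\mathfrak g$ is a semisimple subalgebra. Levi subalgebras are maximal semisimple, so $\mathfrak s_1=\mathfrak s_2$. Call this space $\mathfrak s$.

Then $\mathfrak l=\mathfrak s\times\mathfrak s$. By (F1), $\mathfrak l\cap(0\times\mathfrak n)=0\times\mathfrak s$ is a Levi subalgebra of $\mathfrak n$. For $x,y\in\mathfrak s$ we have $(0,x\triangleright y)=[(x,0),(0,y)]\in\mathfrak l$, so $\mathfrak s\triangleright\mathfrak s\subseteq\mathfrak s$.

**Part (3).** The map $\operatorname{ad}:\mathfrak n\to\operatorname{Der}\mathfrak n$ is an isomorphism. So $x\triangleright y=[Rx,y]$ for a homomorphism $R:\mathfrak g\to\mathfrak n$. Thus $R$ is a Rota–Baxter operator of weight $1$ with $\mathfrak n_R=\mathfrak g$, as in [BGN, Theorem 5.10]. Now apply Theorem B. ∎

## 7. Sharpness and scope

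1. **Unimodularity of both algebras cannot replace (6).** Matrix multiplication is a post-Lie structure with $\mathfrak g=\mathfrak{gl}_m$ and $\mathfrak n$ abelian. Both algebras are unimodular, but their Levi factors differ for $m\ge2$.

2. **The classical criterion $t=0$ fails for general $\mathfrak n$.** The product $x\triangleright y=-[x,y]$ has $t=\operatorname{tr}\operatorname{ad}_{\mathfrak n}$. It satisfies (6) and is complete. But $t\ne0$ unless $\mathfrak n$ is unimodular.

3. **Compactness is needed over $\mathbb R$.** The Iwasawa decomposition of $\mathfrak{sl}_2(\mathbb R)$ gives an integrable Rota–Baxter operator of weight $1$ [GLS]. Its double is solvable, so it is not balanced. For real algebras with noncompact simple factors, Theorem D(2) reduces integrability to a question in the semisimple quotient. It does not decide that question.

4. **Invertibility of $\Delta$ is needed in Theorem B.** For $\lambda=0$, $c=0$ and $R=0$, the double is abelian.
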